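\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,array,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{Harmful structures and Killing spinors on Lie groups of dimension three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\n}{\lie{n}}
\newcommand{\su}{\lie{su}}
\newcommand{\so}{\lie{so}}
\newcommand{\Sl}{\lie{sl}}
\newcommand{\affR}{\lie{r}_2\lie{r}_2}
\newcommand{\affC}{\lie{r}_2'}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Span}[1]{\operatorname{Span}\{#1\}}
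\newcommand{\hook}{\lrcorner\,}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rep}{Re}
\DeclareMathOperator{\imp}{Im}

\begin{document}
\maketitle

\begin{abstract}
A harmful structure is the geometry that an Einstein manifold with a Killing spinor induces on a nondegenerate hypersurface. We determine, in each signature, all Lie groups of dimension three and four that carry a left-invariant harmful structure. This removes the three restrictions in the classification of Conti, Rossi and Segnan Dalmasso: the group may be non-unimodular, the Weingarten operator may be non-diagonalizable, and the signature is arbitrary. In dimension four, unimodularity turns out to be automatic in definite signature, new groups appear in signature $(3,1)$, and every group occurs in signatures $(2,2)$ and $(1,3)$. We also show that exactly one four-dimensional Lie algebra admits an invariant Killing spinor that is not parallel.
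\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: 53C25, 53C27, 53C30, 53C50.}
\footnotetext{\emph{Keywords}: harmful structure, Killing spinor, pure spinor, metric Lie algebra.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

Let $Z$ be a pseudo-Riemannian spin manifold. A nonzero spinor field $\Psi$ is called Killing if $\nabla_X\Psi=\lambda X\cdot\Psi$ for a constant $\lambda$, which has to be real or imaginary. Many explicit examples have cohomogeneity one, so it is useful to know which homogeneous spaces can occur as orbits.

For $\lambda=0$, the restriction of $\Psi$ to a hypersurface with spacelike normal is a generalized Killing spinor \cite{BGM}. For arbitrary $\lambda$, Conti and Segnan Dalmasso \cite{CS} showed that one obtains two spinors with
\begin{equation}\label{eqn:harmful}
\nabla_X\psi=\tfrac12A(X)\cdot\psi+\lambda X\cdot\phi,\qquad
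\nabla_X\phi=\lambda X\cdot\psi-\tfrac12A(X)\cdot\phi,
\end{equation}
where $A$ is the Weingarten operator. If $Z$ is Einstein, then also $d\Tr A+\delta A=0$. They called such data a (real) \emph{harmful structure}, and proved that every analytic harmful structure comes from an Einstein manifold with a Killing spinor.

Invariant spinors on three-dimensional Lie groups have been studied in \cite{Artacho,MS} for generalized Killing equations, and in \cite{GR} for the Dirac equation. Left-invariant harmful structures were considered by Conti, Rossi and Segnan Dalmasso \cite{CRS}. Their main result \cite[Theorem~5.1]{CRS} lists the four-dimensional Lie algebras admitting one, under three assumptions: the Lie algebra is unimodular, $A$ is diagonalizable over $\R$, and the signature is $(4,0)$ or $(3,1)$. They treat dimension three under the first two assumptions.

This paper removes all of these assumptions. In dimension four we list the Lie algebras for every signature and every value of $\lambda$, separating the structures that come from a Killing spinor (Theorem~\ref{thm:main}). In signature $(4,0)$ no new Lie algebra appears. In signature $(3,1)$ there are infinitely many new ones, and one of them requires $A$ to be non-diagonalizable. In signatures $(2,2)$ and $(1,3)$ every Lie algebra carries a harmful structure, although $\lambda\neq0$ remains restrictive. We also determine which four-dimensional Lie algebras have a parallel or Killing spinor (Theorem~\ref{thm:killing}), and we settle dimension three (Theorem~\ref{thm:three}).

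The method of \cite{CRS} rests on a basis of eigenvectors of $A$. We use instead the five-dimensional space obtained by adding the normal direction, where every spinor is pure. The problem then splits according to the real index of Kopczy\'nski and Trautman \cite{KT}, which is $0$, $1$ or $2$. In Lorentzian signature the first two values give the timelike and null cases of five-dimensional supergravity \cite{GG}. In real index zero and one we describe the structures themselves. In real index two we reduce the problem to explicit equations on the structure constants and decide on which Lie algebras they have solutions; we do not list normal forms for all the solutions.

Section~\ref{sec:pure} rewrites \eqref{eqn:harmful} in terms of pure spinors, and Section~\ref{sec:general} states the four-dimensional classification. Sections~\ref{sec:zero} and~\ref{sec:one} deal with real index zero and one. Killing spinors are classified in Section~\ref{sec:killing}. Section~\ref{sec:two} treats real index two and completes the proof. Dimension three is left to Section~\ref{sec:three}.

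\section{Harmful structures and pure spinors}\label{sec:pure}
In this section we turn the harmful equations into conditions on a connection form. All objects are left-invariant, so we work on a real Lie algebra $\g$ of dimension $n=3$ or $4$. It has a metric $g$ of signature $(p,q)$, with $q$ negative directions. Our conventions are $X\cdot X=-g(X,X)$ and $de(X,Y)=-e([X,Y])$.

A \emph{weakly harmful structure} $(\phi,\psi,A,\lambda)$ consists of nonzero spinors $\phi,\psi$, a symmetric endomorphism $A$ and $\lambda\in\R\cup i\R$ satisfying \eqref{eqn:harmful}. If $n=4$, one also requires $\phi=i(\psi_+-\psi_-)$, where $\psi_\pm$ are the chiral components. The structure is \emph{harmful} if the divergence of $A$ vanishes. Since $\operatorname{div}Y=-\Tr\ad Y$ and $\nabla_Y$ is skew-symmetric, this divergence is the one-form
\begin{equation}\label{eqn:E}
E(Y)=\Tr(A\circ\ad Y)-\Tr\ad(AY).
\end{equation}

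Let $\tilde\g=\g\oplus\R\nu$, with the metric $\tilde g$ for which $\nu$ is a spacelike unit normal, and set
\[
\tn_XY=\nabla_XY+g(AX,Y)\nu,\qquad \tn_X\nu=-AX.
\]
As $A$ varies among symmetric endomorphisms, we obtain all linear maps $\tn\colon\g\to\so(\tilde\g)$ that are \emph{torsion-free}, meaning that $\tn_XY-\tn_YX=[X,Y]$ on $\g$.

Denote by $\bullet$ the Clifford multiplication of $\tilde\g$. For $n=4$ it is given by $\nu\bullet\psi=i(\psi_+-\psi_-)$ and $X\bullet\psi=X\cdot(\nu\bullet\psi)$, and we set $\Psi=\psi$. For $n=3$, the spinors of $\g$ are the positive spinors of $\tilde\g$, and we set $\Psi=\psi-\nu\bullet\phi$; the condition $\phi,\psi\ne0$ says that $\Psi$ is not chiral. In both cases \eqref{eqn:harmful} is equivalent to $\tn_X\Psi=\lambda X\bullet\Psi$ for $X\in\g$, by the spinorial Gauss formula (see \cite[Section~3]{CS}).

We now define a five-dimensional space $V$ with a scalar product $h$ having an even number of negative directions.
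\begin{itemize}
\item If $n=4$, let $V=\tilde\g$, $\epsilon=(-1)^q$ and $h=\epsilon\tilde g$.
\item If $n=3$, choose $\epsilon=\pm1$ and extend $\epsilon\tilde g$ to $V=\tilde\g\oplus\R\nu'$, where $\nu'$ is a unit normal of the appropriate sign. We set $\tn\nu'=0$ and let $\nu'$ act as a multiple of the chirality operator.
\end{itemize}
Thus $h(\nu,\nu)=\epsilon$; musical isomorphisms will refer to $h$. The operators $\gamma(v)=\sqrt{-\epsilon}\,v\bullet{}$ satisfy $\gamma(v)^2=h(v,v)$, and \eqref{eqn:harmful} becomes
\begin{equation}\label{eqn:killing5}
\tn_X\Psi=-\tfrac k2\gamma(X)\Psi\quad(X\in\g),\qquad k^2=-4\epsilon\lambda^2.
\end{equation}
We also write $\kappa=ik$. If $\lambda\neq0$, we can rescale the metric and change the sign of $\gamma$ so that $k=1$ or $\kappa=1$.

Every nonzero spinor in dimension five is pure. This means that
\[\Pi=\{v\in V^\C\mid\gamma(v)\Psi=0\}\]
is an isotropic plane; each isotropic plane arises from a spinor, unique up to scale. There is a unit vector $u\in\Pi^\perp$, unique modulo $\Pi$, with $\gamma(u)\Psi=\Psi$. Let $\theta=u^\flat$ and let $z^1,z^2$ be a basis of $\Pi^\flat$.

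For $e\in V^*$ we regard $\tn e$ as an element of $\g^*\otimes V^*$, so the first factor is always restricted to $\g$. The torsion-free condition says that $d(e|_\g)$ is obtained from $\tn e$ by replacing $\otimes$ with $\wedge$ and restricting.

\begin{lemma}\label{lemma:pure}
Equation \eqref{eqn:killing5} holds if and only if there are complex one-forms $\Gamma^a_b$ on $\g$ such that
\begin{equation}\label{eqn:pure}
\tn z^a=kz^a\otimes\theta+\sum_b\Gamma^a_b\otimes z^b,\qquad \Gamma^1_1+\Gamma^2_2=-k\theta.
\end{equation}
\end{lemma}
\begin{proof}
An element $B\in\so(V^\C)$ has $\Psi$ as an eigenvector if and only if it preserves $\Pi$, and the eigenvalue is then $\frac12\Tr(B|_\Pi)$. Write $X=\theta(X)u+X'$. The element $B_0=-\frac k2\gamma(X')\gamma(u)$ of $\so(V^\C)$ maps $\Psi$ to $-\frac k2\gamma(X')\Psi$, and maps $v\in\Pi$ to $kh(X,v)u$. Now \eqref{eqn:killing5} says that $\Psi$ is an eigenvector of $\tn_X-B_0$ with eigenvalue $-\frac k2\theta(X)$, which is \eqref{eqn:pure}.
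\end{proof}

The \emph{real index} of the structure is the dimension of $N=\Pi\cap V$. Since $\Pi$ is maximal isotropic, $h$ pairs $\Pi/N^\C$ nondegenerately with its conjugate. Taking into account the parity of the signature, we obtain the following normal forms, where $z=x+iy$ and $\sigma,\sigma_a=\pm1$:
\begin{equation}\label{eqn:normal}
\begin{array}{lll}
\dim N=0: & h=\theta^2+\sigma_1|z^1|^2+\sigma_2|z^2|^2, & \theta\text{ real};\\[2pt]
\dim N=1: & h=2\alpha\beta+\sigma|z|^2-t^2, & (z^1,z^2,\theta)=(\alpha,z,it);\\[2pt]
\dim N=2: & h=2z^1\beta_1+2z^2\beta_2+\theta^2, & z^1,z^2,\theta\text{ real}.
\end{array}
\end{equation}

\section{Dimension $4$: general results}\label{sec:general}
In this section we state the classification and prove two lemmas used throughout. We assume $n=4$ until the end of Section~\ref{sec:two}.

We name Lie algebras as in \cite[Section~2]{Ovando}. A four-dimensional Lie algebra is one of
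\[\su(2)\times\R,\quad \Sl(2,\R)\times\R,\quad \affR=\lie{aff}(\R)\times\lie{aff}(\R),\quad \affC=\lie{aff}(\C),\]
or has the form $\n\rtimes_D\R$, where $\n$ is $\R^3$ or the Heisenberg algebra $\lie h_3$.
\begin{itemize}
\item For $\n=\R^3$, we write $\lie{rr}_{3,\mu}$ if $D=\diag(1,\mu,0)$ with $|\mu|\le1$, and $\lie r_{4,\mu,\mu'}$ if $D=\diag(1,\mu,\mu')$. We write $\lie{rr}'_{3,0}$ if the eigenvalues are $\pm i,0$, and $\lie r_{4,0}$ if they are $1,0,0$ and $D$ has rank two. A nilpotent $D$ of rank one or two gives $\lie{rh}_3$ or $\n_4$.
\item For $\n=\lie h_3$, we write $\lie d_4$, $\lie d_{4,\mu}$ ($\mu\geq\frac12$) or $\lie d'_{4,\delta}$ ($\delta\ge0$) if $D$ is semisimple modulo the centre, with eigenvalues $\{1,-1\}$, $\{\mu,1-\mu\}$ or $\{\frac\delta2\pm i\}$ respectively.
\end{itemize}

Call a harmful structure \emph{umbilical} if there is $a\in\R$ such that $(AX-aX)\cdot\psi=0$ for all $X$, that is, if $A-a\id$ takes values in $N\cap\g$. A symmetric endomorphism with isotropic image is nilpotent. Hence, for diagonalizable $A$, this is the condition $A=a\id$ singled out in \cite{CRS}. We use the abbreviations
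\begin{align*}
\mathcal K&=\{\R^4,\ \lie{rh}_3,\ \n_4,\ \lie{rr}_{3,\mu}\ (|\mu|\le1),\ \lie r_{4,0},\ \lie d_4,\ \lie d'_{4,0}\},\\
\mathcal P&=\{\lie{rh}_3,\ \lie{rr}_{3,-1},\ \lie{rr}'_{3,0},\ \su(2)\times\R,\ \Sl(2,\R)\times\R\},\\
\mathcal S&=\{\su(2)\times\R,\ \Sl(2,\R)\times\R,\ \lie d'_{4,0}\}.
\end{align*}

\begin{theorem}\label{thm:main}
A four-dimensional real Lie algebra admits a harmful structure of a given signature and type if and only if it appears in the corresponding row of Table~\ref{table:main}. Combinations of signature and type that have no row do not occur.
\end{theorem}

\begin{table}[th]
\centering
\caption{Harmful structures in dimension $4$. Rows labelled by a condition on $\lambda$ refer to non-umbilical structures.}\label{table:main}
\begin{tabular}{c l >{\raggedright\arraybackslash}p{7.6cm}}
\toprule
Signature & Type & Lie algebras\\
\midrule
$(4,0)$ & umbilical & $\R^4$\\
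 & $\lambda=0$ & $\mathcal P$\\
 & $\lambda\in\R^*$ & $\mathcal S$\\
\midrule
$(3,1)$ & umbilical & $\mathcal K$\\
 & $\lambda=0$ & $\mathcal P$\\
 & $\lambda\in i\R^*$ & $\mathcal S$, $\lie d'_{4,\delta}$ $(\delta>0)$, $\affR$, $\lie r_{4,1/2,1/2}$\\
\midrule
$(2,2)$ & umbilical & all solvable Lie algebras except $\lie r_{4,1,1}$\\
 & $\lambda=0$ & all except $\R^4$, $\affR$, $\affC$\\
 & $\lambda\in\R^*$ & $\mathcal S$\\
 & $\lambda\in i\R^*$ & $\Sl(2,\R)\times\R$, $\affR$, $\affC$, $\lie d_4$, $\lie d_{4,\mu}$ $(\mu\ne\frac12,2)$, and $\R^3\rtimes_D\R$ for every $D$ with eigenvalues $b,\,b+1,\,2-b$, where $b\in\R^*$\\
\midrule
$(1,3)$ & umbilical & $\mathcal K$\\
 & $\lambda=0$ & all except $\R^4$, $\affR$, $\affC$\\
 & $\lambda\in\R^*$ & $\Sl(2,\R)\times\R$, $\affR$, $\affC$, $\lie d_4$, $\lie d_{4,4/5}$, $\lie d_{4,5/4}$, $\lie r_{4,-1/2,-1/4}$\\
 & $\lambda\in i\R^*$ & $\mathcal S$, $\lie d'_{4,\delta}$ $(\delta>0)$, $\affC$, $\lie r_{4,1/2,1/2}$\\
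\midrule
$(0,4)$ & umbilical & $\R^4$\\
\bottomrule
\end{tabular}
\end{table}

Rescaling the metric rescales $\lambda$, and reversing the orientation changes its sign. So every value of $\lambda$ allowed by a row is attained.

\begin{remark}
The unimodular entries of signature $(4,0)$ and $(3,1)$ agree with \cite[Theorem~5.1]{CRS}, except that $\lie{rr}'_{3,0}$ is also listed there under $A=a\id$. The flat metrics on the simply connected group do have parallel spinors, but in these signatures they are not left-invariant.
\end{remark}

\begin{lemma}\label{lemma:umbilical}
The metric Lie algebra $(\g,g)$ has an umbilical harmful structure if and only if it has a Killing spinor. Killing spinors with constant $\lambda$ correspond to harmful structures with $A=0$ and the same $\lambda$. A harmful structure with $\psi$ chiral and $\lambda\in i\R$ is umbilical.
\end{lemma}
\begin{proof}
Equation \eqref{eqn:harmful} reads $\nabla_X\psi_\pm=(\frac12AX\mp i\lambda X)\cdot\psi_\mp$, which gives the last claim. For $A=0$ it is the Killing equation for $\psi_+-i\psi_-$.

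In the umbilical case, $\nabla_X\psi_\pm=c_\pm X\cdot\psi_\mp$ for some constants $c_\pm$. If $c_+c_-\ne0$, then $\psi_++\sqrt{c_+/c_-}\,\psi_-$ is Killing. If, say, $c_+=0$, then $\psi_+$ is parallel; if it is zero, then $\psi_-$ is parallel and nonzero.
\end{proof}

\begin{lemma}\label{lemma:div}
For a weakly harmful structure, $E$ vanishes on $\g\cap N^\perp$.
\end{lemma}
\begin{proof}
By \cite[Section~4]{CS}, a weakly harmful structure in dimension four satisfies
\[\operatorname{scal}\psi=\bigl(48\lambda^2-\Tr A^2+(\Tr A)^2\bigr)\psi-2(d\Tr A+\delta A)\cdot\psi.\]
Hence $\delta A\cdot\psi=c\psi$ with $c$ real. This says that $\delta A+c\nu\in N$.
\end{proof}

\section{Dimension $4$: real index zero}\label{sec:zero}
In this section we assume $N=0$. Every weakly harmful structure is then harmful by Lemma~\ref{lemma:div}, and umbilical means $A=a\id$.

The space $W=\ker\theta\subset V$ has a complex structure $J$ with $(1,0)$-forms $z^1,z^2$. Set
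\[h_W=\sum\sigma_a|z^a|^2,\qquad \omega=\tfrac i2\sum\sigma_az^a\wedge\bar z^a,\qquad \Omega=z^1\wedge z^2.\]
A connection satisfying \eqref{eqn:pure} preserves $h$ exactly when $\Gamma$ is skew-Hermitian for $h_W$ and
\[\tn\theta=-\sum\sigma_a\rep(kz^a\otimes\bar z^a).\]
In particular $k\theta|_\g$ is imaginary. If $k\in\R^*$, it follows that $\g=W$, $\epsilon=1$ and $A=\pm k\id$. The structure is then umbilical, and $\psi$ is chiral and parallel.

From now on let $\kappa$ be real. Then $\tn_X\theta=\kappa X\hook\omega$, and the torsion-free condition is
\begin{equation}\label{eqn:zero}
d\theta=2\kappa\omega,\qquad dz^a=\sum\hat\Gamma^a_b\wedge z^b,
\end{equation}
where $\hat\Gamma=\Gamma+i\kappa\theta\id$ is skew-Hermitian with trace $3i\kappa\theta$. Consequently, on $\g$,
\begin{equation}\label{eqn:sasaki}
d\theta=2\kappa\omega,\qquad d\omega=0,\qquad d\Omega=3i\kappa\,\theta\wedge\Omega.
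\end{equation}
For $\kappa=1$ these are the Sasaki--Einstein equations in the form of \cite{CSal}, restricted to a hypersurface.

Evaluating $\tn_X\theta$ on $\nu$ gives
\begin{equation}\label{eqn:thetaA}
\theta(AX)=\kappa\,\omega(X,\nu).
\end{equation}
We deduce that \emph{the structure is not umbilical if $\kappa\neq0$}. Indeed, if $A=a\id$, then $a\theta+\kappa\,\nu\hook\omega$ is a multiple of $\nu^\flat$. The $W$-component $v$ of $\nu$ then satisfies $Jv\in\R v$, so it is zero. This gives $\g=W$, contradicting $d\theta=2\kappa\omega$.

We distinguish two cases, according to the position of $u$.

\begin{proposition}\label{prop:zerotransverse}
Harmful structures of real index zero with $\kappa\in\R$ and $u\notin\g$ correspond to pseudo-K\"ahler structures $(h_W,J)$ on $\g$, together with a one-form $\theta$ that satisfies \eqref{eqn:sasaki} and $|\theta|^2=h_W(\theta,\theta)\ne-1$. The metric is $g=\epsilon(h_W+\theta^2)$, and $\epsilon$ is the sign of $1+|\theta|^2$.

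If $\kappa=0$ and $\g$ is not abelian, then $g$ has signature $(2,2)$ or $(1,3)$, and $\g$ is neither $\affR$ nor $\affC$.

If $\kappa\ne0$, the Lie algebras that occur are $\affR$ in signature $(3,1)$, $\affC$ in signature $(1,3)$, and $\lie d'_{4,\delta}$ with $\delta>0$ in both.
\end{proposition}
\begin{proof}
Projection identifies $\g$ with $W$, and \eqref{eqn:zero} says that $\hat\Gamma$ is the Levi-Civita connection of $h_W$. Conversely, the Levi-Civita connection of a pseudo-K\"ahler metric is skew-Hermitian, and its trace is determined by $d\Omega=\Tr\hat\Gamma\wedge\Omega$. The subspace $\g\subset W\oplus\R u$ is the graph of $\theta|_\g$, so it has a normal vector of square norm $1+|\theta|^2$. This proves the correspondence.

Let $\kappa=0$. If $h_W$ is definite, its connection takes values in $\su(2)$. It is therefore Ricci-flat, and flat by \cite{AK}. By \cite[Theorem~1.5]{Milnor}, $\g$ is the orthogonal sum of an abelian ideal and an abelian subalgebra $\lie b$ that acts skew-symmetrically. Each $\nabla_X$ annihilates $\lie b$, whereas nonzero elements of $\su(2)$ are invertible. So $\g$ is abelian.

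If $h_W$ is neutral, then $g$ has signature $(2,2)$ or $(1,3)$. The wedge product is nondegenerate on the span of the closed forms $\omega,\rep\Omega,\imp\Omega$. On $\affR=(0,e^{12},0,e^{34})$, where the entries are $de^1,\dots,de^4$, the closed two-forms are spanned by $e^{12},e^{34},e^{13}$, and the wedge product is degenerate on this space. The same holds for $\affC$, which has the same complexification.

Let $\kappa=1$. As $\omega$ is exact and nondegenerate, $\g$ has trivial centre and no abelian subalgebra of dimension three. Thus either $\g$ is $\affR$ or $\affC$, or its nilradical $\n$ is $\lie h_3$.

We claim that $\g$ has no $J$-invariant abelian ideal $\lie a$ of dimension two. Otherwise, take a basis $\zeta^1,\zeta^2$ of $(1,0)$-forms with $\zeta^1|_{\lie a}=0$. Then $d(\zeta^1\wedge\zeta^2)$ has no component along $\zeta^1\wedge\zeta^2\wedge\bar\zeta^2$. This gives $\theta|_{\lie a}=0$, so $\lie a\subset\ker d\theta$, a contradiction.

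If $\dim\n=2$, it follows that $\g=\n\oplus J\n$. For $X,Y\in\n$, integrability gives $[JX,JY]=J([JX,Y]+[X,JY])$, and both sides must vanish. Hence $(X,Y)\mapsto[JX,Y]$ is a commutative associative product, which makes $\n$ isomorphic to $\R^2$ or $\C$. So $J$ is unique up to automorphisms, and we obtain the first two rows of the table below.

Now let $\n=\lie h_3$, with centre $\R Z$. For $Y\in\n$, integrability gives
\[[JZ,JY]=J[JZ,Y]+J[Z,JY].\]
If $JZ\in\n$, this shows that $\Span{Z,JZ}$ is an abelian ideal, which is excluded. So $JZ\notin\n$, and the same identity shows that $\ad JZ$ preserves $\n\cap J\n$ and is complex linear on it. Since $[JZ,Z]\ne0$, after rescaling we have
\begin{equation}\label{eqn:ball}
de^1=0,\quad de^2=2e^{12}\pm2e^{34},\quad d(e^3+ie^4)=(1+is)e^1\wedge(e^3+ie^4)
\end{equation}
for some $s\in\R$, with $\Omega$ as in the third row. In each case $d\Omega$ determines $\theta$, and $d\theta$ determines $\omega$:
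\[
\begin{array}{ccccc}
\toprule
\g&\Omega\text{ (up to scale)}&\theta&\omega&|\theta|^2\\
\midrule
\affR&(e^1+ie^2)\wedge(e^3+ie^4)&-\frac13(e^2+e^4)&-\frac16(e^{12}+e^{34})&-\frac43\\[3pt]
\affC&(e^1+ie^3)\wedge(e^2+ie^4)&-\frac23e^3&-\frac13(e^{13}-e^{24})&-\frac43\\[3pt]
\text{\eqref{eqn:ball}}&(e^1+ie^2)\wedge(e^3+ie^4)&\frac s3e^1-e^2&-(e^{12}\pm e^{34})&-1-\frac{s^2}9\\
\bottomrule
\end{array}
\]
Here $\affC=(0,0,e^{13}-e^{24},e^{14}+e^{23})$. The condition $|\theta|^2\ne-1$ requires $s\ne0$, and then \eqref{eqn:ball} is $\lie d'_{4,2/|s|}$. In all cases $\epsilon=-1$. The signature of $g$ is $(3,1)$ when $h_W$ is negative definite, and $(1,3)$ when $h_W$ is neutral.
\end{proof}

\begin{remark}
For $\kappa\ne0$, the metrics $h_W$ are among the pseudo-K\"ahler Einstein metrics of Ovando \cite{Ovando}. For $\kappa=0$ and $h_W$ neutral, the data are a closed one-form and a hypersymplectic structure; the latter were classified by Andrada \cite{Andrada}.
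\end{remark}

The second case corresponds to hypersurfaces tangent to the Reeb field, which were studied in Riemannian signature in \cite{Conti}.

\begin{proposition}\label{prop:zerotangent}
Harmful structures of real index zero with $u\in\g$ have $g=\epsilon(\theta^2+\epsilon e^2+\sigma|z|^2)$, where $\theta,e,\rep z,\imp z$ is a basis of $\g^*$ and the signs $\epsilon,\sigma$ are arbitrary.
\begin{enumerate}
\item For $\kappa=0$, they exist exactly when $u$ is central and $\ker\theta$ is a unimodular ideal. They are umbilical only if $\g$ is abelian.
\item For $\kappa=1$, they exist exactly when, for some $r,s\in\R$,
\begin{equation}\label{eqn:S}
d\theta=i\sigma z\wedge\bar z,\qquad de=ir\,z\wedge\bar z,\qquad dz=i(3\theta+se)\wedge z.
\end{equation}
\end{enumerate}
The non-umbilical structures give the lists $\mathcal P$ and $\mathcal S$ respectively, in every signature except $(0,4)$.
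\end{proposition}
\begin{proof}
Since $\nu\in W$, we may assume $\imp z^1=\nu^\flat$, so that $\sigma_1=\epsilon$. Put $e=z^1|_\g$, $z=z^2$ and $\sigma=\sigma_2$. On $\g$ we have $\omega=\frac i2\sigma z\wedge\bar z$ and $\Omega=e\wedge z$.

Let $\kappa=0$. By \eqref{eqn:sasaki}, $\lie u=\g\cap\ker\theta$ is an ideal and every element of $\Lambda^2\lie u^*$ is closed on $\g$. This says that $\ad u=0$ and $\lie u$ is unimodular.

Conversely, $\su(W)$ is an eigenspace of the Hodge star, so it projects isomorphically onto $\so(\lie u)$. Lift the Levi-Civita connection of $\lie u$ to a map $\tn\colon\g\to\su(W)$ with $\tn_u=0$. Its torsion has the form $\Theta\otimes\nu$ with $\Theta\in\Lambda^2\lie u^*$. For $\varphi=\omega,\rep\Omega,\imp\Omega$ we get $0=d\varphi=\pm\Theta\wedge(\nu\hook\varphi)$. The forms $\nu\hook\varphi$ span $\lie u^*$, so $\Theta=0$.

If $A=a\id$, then $A=0$ by \eqref{eqn:thetaA}. Each $\tn_X\in\su(W)$ then annihilates the non-null vector $\nu$, so it vanishes and $\g$ is abelian.

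Let $\kappa=1$. Comparing coefficients in $d(z\wedge\bar z)=0$ and $d(e\wedge z)=3i\theta\wedge e\wedge z$, we find
\begin{align*}
de&=e\wedge(cz+\bar c\bar z)+ir\,z\wedge\bar z,\\
dz&=i(3\theta+se)\wedge z+c'e\wedge\bar z-\bar c\,z\wedge\bar z,
\end{align*}
with $r,s\in\R$ and $c,c'\in\C$. The coefficient of $\theta\wedge e\wedge z$ in $d^2e$ is $3ic$, so $c=0$. The coefficient of $\theta\wedge e\wedge\bar z$ in $d^2z$ is then $-6ic'$, and we obtain \eqref{eqn:S}. Conversely, \eqref{eqn:S} satisfies $d^2=0$, and \eqref{eqn:zero} holds with
\[\hat\Gamma=\begin{pmatrix}i(\epsilon\sigma r-s)e&-ir\bar z\\-i\epsilon\sigma rz&3i\theta-i(\epsilon\sigma r-s)e\end{pmatrix}.\]
Finally, $d(3\theta+se)=i(3\sigma+rs)z\wedge\bar z$. So $\g$ is $\su(2)\times\R$, $\Sl(2,\R)\times\R$ or $\lie d'_{4,0}$, according to whether $3\sigma+rs$ is positive, negative or zero.
\end{proof}

\section{Dimension $4$: real index one}\label{sec:one}
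In this section we use the second normal form in \eqref{eqn:normal}, where $N$ is spanned by $K=\alpha^\sharp$. We are free to rescale $\alpha$, to multiply $z$ by a phase, and to add multiples of $\alpha$ to $t$ and $z$, adjusting $\beta$ accordingly.

The null form $\alpha$ does not vanish on $\g$. Since $\tn\alpha$ is real, \eqref{eqn:pure} shows that $\kappa$ and $\Gamma^1_1$ are real and $\Gamma^1_2=0$. Since $\tn$ is metric, $\Gamma^2_2$ is imaginary, and the trace condition gives $\Gamma^2_2=0$, $\Gamma^1_1=-\kappa t$. Therefore \eqref{eqn:pure} is equivalent to
\begin{equation}\label{eqn:one}
\begin{aligned}
\tn\alpha&=\kappa(\alpha\otimes t-t\otimes\alpha),\\
\tn z&=\kappa z\otimes t+(\pi_1+i\pi_2)\otimes\alpha,\\
\tn t&=\kappa(h+t\otimes t)+\pi_0\otimes\alpha,\\
\tn\beta&=\kappa(\beta\otimes t+t\otimes\beta)+\pi_0\otimes t-\sigma(\pi_1\otimes x+\pi_2\otimes y),
\end{aligned}
\end{equation}
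for some $\pi_0,\pi_1,\pi_2\in\g^*$. Again there are two cases.

\begin{proposition}\label{prop:onetransverse}
The harmful structures of real index one with $K\notin\g$ are the following. We have $g=\epsilon(-\epsilon\alpha^2-t^2+\sigma|z|^2)$, and $L,T$ denote the first two vectors of the basis of $\g$ dual to $\alpha,t,x,y$.
\begin{enumerate}
\item For $\kappa=0$: $\ker\alpha$ is an abelian ideal, $A=-\ad L$ is symmetric, and $\Tr A^2=0$. If $\g$ is not abelian, the signature is $(2,2)$ or $(1,3)$.
\item For $\kappa=1$: $\epsilon=-1$ and, with $c=\pm1$,
\begin{gather*}
d\alpha=2\alpha\wedge t,\qquad dt=2c\,\alpha\wedge t,\qquad dz=(c\alpha-t)\wedge z,\\
A=c\id+(t-c\alpha)\otimes(L+cT).
\end{gather*}
Here $\g=\lie r_{4,1/2,1/2}$, the signature is $(3,1)$ or $(1,3)$, the structure is not umbilical, and $A$ is not diagonalizable.
\end{enumerate}
\end{proposition}
\begin{proof}
As $\alpha(\nu)\ne0$, we can choose the frame so that $\nu^\flat=-\beta-\frac\epsilon2\alpha$. By \eqref{eqn:one}, on $\g$ we have
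\[h(A\cdot,\cdot)=-\tn\nu^\flat=-\epsilon\kappa\,t\otimes\alpha+\pi_0\otimes t-\sigma(\pi_1\otimes x+\pi_2\otimes y).\]
So a weakly harmful structure amounts to a symmetric $A$ with $\alpha\circ A=\kappa t$ and
\[d\alpha=2\kappa\,\alpha\wedge t,\qquad dt=\alpha\wedge(t\circ A),\qquad dz=\kappa z\wedge t+\alpha\wedge(z\circ A).\]
Note that $AL=\epsilon\kappa T$.

If $\kappa=0$, then $\ker\alpha$ is an abelian ideal, $\ad L=-A$ and $E=-(\Tr A^2)\alpha$. For $\sigma=-1$ the metric is definite on $\ker\alpha$, so $E=0$ forces $A=0$.

If $\kappa=1$, write $t\circ A\equiv at+bz+\bar b\bar z$ and $z\circ A\equiv b't+cz+c'\bar z$ modulo $\alpha$. By symmetry, $c$ is real and $b'=-2\sigma\bar b$. We have $d(\alpha\wedge t)=0$ and $d(\alpha\wedge z)=3\alpha\wedge t\wedge z$, so $d^2t=0$ gives $b=0$. Then
\[d^2z=\alpha\wedge t\wedge\bigl((2c-a)z+2c'\bar z\bigr),\]
so $a=2c$ and $c'=0$. This gives the stated differentials, with $AT=L+2cT$ and $A=c\id$ on $\ker\alpha\cap\ker t$. Now \eqref{eqn:E} yields
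\begin{equation}\label{eqn:Eone}
E=-(n+2)(\epsilon+c^2)\alpha,
\end{equation}
where $n=4$. Hence $E=0$ exactly when $\epsilon=-1$ and $c=\pm1$. The kernel of $t-c\alpha$ is an abelian ideal, on which $\ad T=\diag(2,1,1)$. The structure is not umbilical because $N\cap\g=0$.
\end{proof}

\begin{proposition}\label{prop:onetangent}
Harmful structures of real index one with $K\in\g$ are umbilical. They have $h|_\g=2\alpha\beta+\sigma x^2+\tau w^2$ for a basis $\alpha,\beta,x,w$ of $\g^*$, where $\{\tau,\epsilon\}=\{-1,\sigma\}$, and $\kappa t=mw$ on $\g$ for some $m\in\R$.
\begin{enumerate}
\item If $m=0$, the Lie algebras that occur are
\begin{gather*}
d\alpha=0,\qquad dw=\alpha\wedge(a_1w+a_2x),\qquad dx=\alpha\wedge(b_1w+b_2x),\\
d\beta=\rho\,w\wedge x+\alpha\wedge(\tau a_4w+\sigma b_4x),
\end{gather*}
where $\rho=\sigma b_1-\tau a_2$ satisfies $\rho(a_1+b_2)=0$. Each occurs with $A=0$ and $\lambda=0$.
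\item If $m\neq0$, then up to scale they are
\begin{equation}\label{eqn:siklos}
d\alpha=2\alpha\wedge w,\quad dx=x\wedge w,\quad dw=0,\quad d\beta=c\,\alpha\wedge w\qquad(c\in\R),
\end{equation}
so that $\g=\lie{rr}_{3,1/2}$.
\end{enumerate}
Structures with $A=0$ and $\lambda\ne0$ exist exactly in the second case with $\tau=-1$.
\end{proposition}
\begin{proof}
As $\alpha(\nu)=0$, we can choose the frame so that $\nu^\flat=n_1t+n_2y$. Let $w\in\Span{t,y}$ be a unit form orthogonal to $\nu^\flat$. On $\g$, both $t$ and $y$ are multiples of $w$, and \eqref{eqn:one} gives
\[-h(A\cdot,\cdot)=\kappa n_1h+(n_1\pi_0+n_2\pi_2)\otimes\alpha.\]
By symmetry, $A=-\kappa n_1\id+a\,\alpha\otimes K$, where $a\in\R$ is arbitrary. The remaining torsion-free conditions are
\begin{equation}\label{eqn:tangent}
\begin{gathered}
d\alpha=2m\,\alpha\wedge w,\qquad dw=\alpha\wedge\xi,\qquad dx=m\,x\wedge w+\alpha\wedge\xi',\\
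d\beta=\tau\,\xi\wedge w+\sigma\,\xi'\wedge x,
\end{gathered}
\end{equation}
with arbitrary forms $\xi=a_1w+a_2x+a_3\beta+a_4\alpha$ and $\xi'=b_1w+b_2x+b_3\beta+b_4\alpha$.

The coefficients of $\alpha\wedge w\wedge\beta$ and $\alpha\wedge x\wedge\beta$ in $d^2w$ are $a_3(2m+\tau a_3)$ and $\sigma a_3b_3$. The coefficient of $\alpha\wedge x\wedge\beta$ in $d^2x$ is $ma_3+\sigma b_3^2$. These vanish only if $a_3=b_3=0$. Thus $K$ is central, and $E=0$ by \eqref{eqn:E}. The rest of $d^2=0$ is
\[ma_2=0,\qquad m(a_1-2b_2)=0,\qquad \rho(a_1+b_2)+3m\sigma b_4=0.\]
This settles the case $m=0$. If $m\ne0$, we replace $w$ by $w-\frac{a_1}{2m}\alpha$ and $x$ by $x-\frac{b_1}m\alpha$, and obtain $a_1=b_1=b_2=0$. Then $b_4=0$, which gives \eqref{eqn:siklos}.

Finally, for $\kappa\ne0$ we can have $A=0$ exactly when $n_1=0$, that is, when $w=\pm t$.
\end{proof}

\section{Dimension $4$: Killing spinors}\label{sec:killing}
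In this section we classify the Lie algebras with a Killing spinor. By Lemma~\ref{lemma:umbilical}, this gives the umbilical rows of Table~\ref{table:main}. The unimodular case in non-neutral signature is treated in \cite[Section~6]{CRS}.

\begin{theorem}\label{thm:killing}
A four-dimensional metric Lie algebra has a non-parallel Killing spinor if and only if it is $\lie{rr}_{3,1/2}$, written as in \eqref{eqn:siklos}, with a multiple of the metric $2\alpha\beta\pm x^2-w^2$.

The four-dimensional Lie algebras that admit a metric with a parallel spinor are:
\begin{enumerate}
\item $\R^4$, in definite signature;
\item those of the list $\mathcal K$, in signature $(3,1)$ or $(1,3)$;
\item all solvable Lie algebras except $\lie r_{4,1,1}$, in signature $(2,2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:umbilical} we must find the harmful structures with $A=0$. Changing the sign of the metric multiplies the Killing constant by $\pm i$. So we may assume that the signature is $(4,0)$ or $(3,1)$, or that it is $(2,2)$ and $\lambda$ is real.

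Real index two requires $h$ to have signature $(3,2)$ and, by \eqref{eqn:pure}, $k$ to be real. Under our assumptions it can only occur for parallel spinors of neutral signature. In the other cases Sections~\ref{sec:zero} and~\ref{sec:one} apply. They show that either $\g$ is abelian and $\lambda=0$, or we are in the situation of Proposition~\ref{prop:onetangent}. This proves the first claim and item~1.

For item~2, consider the first family of Proposition~\ref{prop:onetangent} with $\sigma=\tau=-1$, and let $M=\left(\begin{smallmatrix}a_1&a_2\\b_1&b_2\end{smallmatrix}\right)$. If $\rho=0$, then $M$ is any symmetric matrix, and $\g=\R^3\rtimes_D\R$ with $D=\left(\begin{smallmatrix}M&0\\ *&0\end{smallmatrix}\right)$. This gives $\R^4$, $\lie{rh}_3$, $\lie r_{4,0}$ and all $\lie{rr}_{3,\mu}$. If $\rho\ne0$, then $\ker\alpha=\lie h_3$ and $M$ is any traceless non-symmetric matrix. This gives $\lie d_4$, $\lie d'_{4,0}$ and $\n_4$.

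For item~3, the half-spin representations are real, so we may assume that the parallel spinor is real and chiral. It corresponds to an isotropic plane $\lie k=\Span{K_1,K_2}\subset\g$. Complete $K_1,K_2$ to a basis $K_1,K_2,L_1,L_2$ whose dual basis $\beta_1,\beta_2,\alpha_1,\alpha_2$ satisfies $g=2\alpha_1\beta_1+2\alpha_2\beta_2$. The spinor is parallel when each $\nabla_X$ preserves $\lie k$ and is traceless on it. By the Koszul formula, these two conditions are
\begin{gather}
\alpha_1\circ\ad K_2-\alpha_2\circ\ad K_1=[K_1,K_2]^\flat,\label{eqn:P1}\\
\sum_a\bigl(\beta_a([X,K_a])-\alpha_a([X,L_a])+g([L_a,K_a],X)\bigr)=0\qquad(X\in\g).\label{eqn:P2}
\end{gather}
They imply $d(\alpha_1\wedge\alpha_2)=0$, so $\lie k$ is a subalgebra that acts on $\g/\lie k$ with trace zero.

On $\lie r_{4,1,1}$ we have $[X,Y]=\xi(X)Y-\xi(Y)X$ with $\xi\ne0$. The trace condition gives $\xi|_{\lie k}=0$, and then the left side of \eqref{eqn:P2} is $2\xi(X)$. So there is no solution.

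Suppose that $\g$ is not solvable. It is unimodular, so $\lie k$ is abelian, and we may take $K_1$ central. By \eqref{eqn:P1}, $\alpha_1\circ\ad K_2=0$. Hence $\alpha_1$ is dual to a multiple of $K_2$ under the Killing form of $\g/\R K_1$. Since $\alpha_1(K_2)=0$, this quotient is $\Sl(2,\R)$, in which $K_2$ is nilpotent with normalizer $\ker\alpha_1$. Thus $c=\beta_2([L_2,K_2])$ is nonzero, and $\alpha_1([L_2,L_1])=-c$ by unimodularity. For $X=L_2$, \eqref{eqn:P2} gives $3c=0$, a contradiction.

It remains to construct solutions. On $\affR$ and $\affC$, take as nonzero brackets
\[[L_1,K_a]=K_a,\qquad [L_2,K_2]=-3K_1,\qquad [L_2,K_1]=\pm K_2.\]
Otherwise $\g=\n\rtimes_D\R L_1$. Choose a basis $K_1,K_2,L_2$ of $\n$ with $K_1$ central in $\n$, $DK_1=\mu K_1$ and $[L_2,K_2]=cK_1$. Then \eqref{eqn:P1} holds, and \eqref{eqn:P2} reduces to
\[2\mu+c+\beta_2(DK_2)-\alpha_2(DL_2)=0.\]
Let $D'$ be the map induced on $\n/\R K_1$. If $D'$ is not scalar, a unimodular change of the basis $K_2,L_2$ gives the difference of its diagonal entries any value, so there is a solution.

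If $\n$ is abelian and $D$ is not scalar, we can arrange that $D'$ is not scalar. Indeed, if $D'=a\id$, then $D-a\id$ has rank one, and we replace $K_1$ by a vector in its kernel but not in its image. If $\n=\lie h_3$ and $D'$ is a nonzero scalar, then $\mu\ne0$, and we rescale $K_1$ to get $c=-2\mu$. If $\n=\lie h_3$ and $D'=0$, then $\g=\lie{rh}_3$, which is already covered. The case $\R^4$ is trivial.
\end{proof}

\section{Dimension $4$: real index two}\label{sec:two}
In this section we assume $\dim N=2$. Then $k$ is real and the signature is $(2,2)$ or $(1,3)$. If $N\subset\g$, then $\nu\in\Pi^\perp$, so $\epsilon=1$ and $\psi$ is chiral; the structure is umbilical by Lemma~\ref{lemma:umbilical}. We therefore assume $N\not\subset\g$.

Write $N=\Span{K,X+\nu}$ with $K,X\in\g$, and choose $u=T$ in $\g$. Complete these vectors to a basis $L,X,T,K$ whose dual basis $\alpha,x,t,\beta$ satisfies
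\[h|_\g=2\alpha\beta+t^2+\eta x^2,\qquad\eta=-\epsilon.\]
Thus $\eta=1$ in signature $(1,3)$, and $\eta=-1$ in signature $(2,2)$. We are free to add a multiple of $K$ to $T$; modulo $K$, this subtracts the same multiple of $T$ from $L$. Put $S_{YZ}=h(AY,Z)$ and $S_Y=h(AY,\cdot)$. The structure is umbilical exactly when $S\in\Span{h,\alpha^2}$.

\begin{lemma}\label{lemma:two}
A basis $L,X,T,K$ of $\g$ arises in this way from a weakly harmful structure if and only if the brackets have the form
\begin{equation}\label{eqn:brackets}
\begin{aligned}
[T,K]&=bK,\\
[K,X]&=a_1L+a_2X+a_3T+a_4K,\\
[K,L]&=-a_2L+a_5X+(b+k-s)T+a_6K,\\
[T,X]&=a_3L+sX+b_1T+b_2K,\\
[T,L]&=(3k-s)L+b_3X+b_4T+b_5K,\\
[X,L]&=c_1L+c_2X+c_3T+c_4K.
\end{aligned}
\end{equation}
The entry $S_{LL}$ is then arbitrary, and the other entries are
\begin{equation}\label{eqn:entries}
\begin{gathered}
S_{KK}=a_1,\quad S_{KX}=\eta a_2,\quad S_{KT}=a_3,\quad S_{TT}=b_1,\\
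S_{XT}=\eta(s-k),\quad S_{XL}=-\eta a_6,\quad 2S_{TL}=b_2+\eta b_3-c_3,\\
2S_{KL}=a_4+\eta a_5-c_1,\quad 2\eta S_{XX}=-(a_4+\eta a_5+c_1).
\end{gathered}
\end{equation}
The structure is harmful if and only if the following two numbers vanish:
\begin{align*}
E(X)={}&a_1(c_4-S_{LL})+\eta a_2(2c_2+2a_6+b_4)+a_3(2c_3-2b_2-\eta b_3)\\
&+(c_1-a_4)(a_4+\eta a_5)-\tfrac12b_1(a_4+\eta a_5+c_1)\\
&-b_1^2-\eta(s-k)(s+b+3k),\\
E(L)={}&a_2(S_{LL}-c_4)-a_3b_5+a_6(\eta a_5+2c_1-a_4-b_1)+c_2(a_4+\eta a_5)\\
&+b_4(S_{KL}-b_1)-(s-k)(\eta b_3+c_3)-(2b-2s+7k)S_{TL}.
\end{align*}
\end{lemma}
\begin{proof}
Equation \eqref{eqn:pure} says that $v\mapsto\tn_Yv-kh(v,Y)T$ is an endomorphism of $N$ with trace $-kt(Y)$. Explicitly,
\begin{gather*}
h(\nabla K,X)=-S_K,\qquad h(\nabla K,T)=k\alpha,\\
h(\nabla X,T)=S_T+\eta kx,\qquad h(\nabla K,L)=\eta S_X-kt.
\end{gather*}
The forms $P=h(\nabla X,L)$ and $Q=h(\nabla T,L)$ are unconstrained, so
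\begin{align*}
\nabla K&=(\eta S_X-kt)\otimes K+k\alpha\otimes T-\eta S_K\otimes X,\\
\nabla T&=-k\alpha\otimes L+Q\otimes K-(\eta S_T+kx)\otimes X,\\
\nabla X&=S_K\otimes L+P\otimes K+(S_T+\eta kx)\otimes T,\\
\nabla L&=(kt-\eta S_X)\otimes L-Q\otimes T-\eta P\otimes X.
\end{align*}
This connection is torsion-free if and only if \eqref{eqn:brackets} and \eqref{eqn:entries} hold, together with
\begin{align*}
P&=(a_4+\eta S_{XX})\beta+(S_{TL}-\eta b_3)t-\eta c_2x-c_4\alpha,\\
Q&=(s-b-2k)\beta-b_4t-(c_3+S_{TL})x-b_5\alpha.
\end{align*}
By Lemma~\ref{lemma:div}, $E(K)=E(T)=0$. The formulae for $E(X)$ and $E(L)$ follow by substituting the following into \eqref{eqn:E}:
\begin{gather*}
A=S_K\otimes L+S_L\otimes K+S_T\otimes T+\eta S_X\otimes X,\\
\Tr\circ\ad=(b+3k)t+(c_1-a_4-b_1)x-(a_6+b_4+c_2)\alpha.\qedhere
\end{gather*}
\end{proof}

We record two consequences of \eqref{eqn:brackets}. First, $\lie k=\Span{K,T}$ is a subalgebra, and $K,T$ act on $\g/\lie k$ with traces $0$ and $3k$. Second,
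\begin{equation}\label{eqn:identity}
\alpha\circ\ad T-t\circ\ad K=(2k-b)\alpha.
\end{equation}

\begin{proposition}\label{prop:twozero}
In each of the signatures $(2,2)$ and $(1,3)$, a Lie algebra has a non-umbilical harmful structure of real index two with $\lambda=0$ whenever it is solvable and different from $\R^4$, $\affR$, $\affC$. These three Lie algebras have none.
\end{proposition}
\begin{proof}
Let $\g=\n\rtimes_D\R L$. Take a basis $X,T,K$ of $\n$, where $K$ is central in $\n$ and an eigenvector of $D$. Then \eqref{eqn:brackets} holds with
\[k=b=s=a_1=\dots=a_5=b_1=c_1=0,\]
and so $E=0$. If one of $a_6,b_2,b_3,c_3$ is nonzero, we can rescale $K$ and $T$ so that $S_{XL}$ or $S_{TL}$ is nonzero; the structure is then not umbilical.

Suppose that these four constants vanish for every such basis. Then $\n$ is abelian, $D$ has no nonzero real eigenvalue, and $D$ is diagonal, hence zero, on $\n/\R K$. So $\dim\ker D\ge2$, and the image of $D$ lies in every line of $\ker D$. Therefore $\g=\R^4$. On $\R^4$ all spinors are parallel, so every structure with $\lambda=0$ is umbilical.

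Now let $\g$ be $\affR$ or $\affC$, and let $\n=[\g,\g]$. The quotient $\g/\n$ acts faithfully on the abelian plane $\n$ by commuting semisimple operators, one of which is the identity. Since $\lie k$ acts on $\g/\lie k$ with trace zero, $\lie k\cap\n\ne0$.

Suppose that $\lie k\cap\n$ is a line, and let $H\in\lie k\setminus\n$. On $\g/\lie k$, the map $\ad H$ has trace zero and a zero eigenvalue, so it is nilpotent. Its eigenvalue on $\n/(\lie k\cap\n)$ is thus zero, and its eigenvalue on $\lie k\cap\n$ must be nonzero. It follows that $b\ne0$ and that $\lie k\cap\n=\R K$ is an ideal. Then \eqref{eqn:identity} shows that $T$ has the eigenvalue $-b$ on $\g/\lie k$, a contradiction.

Finally, suppose $\lie k=\n$. Then $b=s=a_1=a_2=a_3=a_5=c_1=0$, so
\[E(X)=-a_4^2-\tfrac12a_4b_1-b_1^2.\]
This forces $a_4=b_1=0$. Hence $\ad X$ is nilpotent on $\n$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:twononzero}
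The Lie algebras with a non-umbilical harmful structure of real index two and $\lambda\ne0$ are those listed in Table~\ref{table:main} for signature $(2,2)$ and $\lambda\in i\R^*$, and for signature $(1,3)$ and $\lambda\in\R^*$.
\end{proposition}
\begin{proof}
Let $k=1$. We first show that no other Lie algebra occurs. Since $T$ has trace $3$ on $\g/\lie k$, the Lie algebra is neither nilpotent nor $\su(2)\times\R$. Both lists contain $\Sl(2,\R)\times\R$, $\affR$ and $\affC$, so we may assume that the nilradical $\n$ has dimension three.

Elements of $\lie k\cap\n$ have trace zero on $\g/\lie k$, so $K\in\n$ and $T\notin\n$. We can arrange that $L\in\n$, and we write $X=X'+rT$ with $X'\in\n$.

Suppose $a_1\ne0$. Then $\n=\lie h_3$, and its centre is spanned by $Z=[K,X']$, with $\alpha(Z)\ne0$. By \eqref{eqn:identity}, $[T,Z]=(2-b)Z$. Therefore $b+3=\Tr\ad T=2(2-b)$. The eigenvalues of $\ad T$ on $\n$ are $\frac13,\frac43,\frac53$, and $\g=\lie d_{4,4/5}$.

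Suppose $a_1=0$. Then $\Span{K,X'}$ is a subalgebra of $\n$, and so an abelian ideal of $\n$. Using also $[\g,\g]\subset\n=\ker(t+rx)$, we find
\begin{equation}\label{eqn:relations}
\begin{gathered}
a_2=a_3=0,\quad a_4=-rb,\quad b_1=-rs,\quad c_1=r(3-s),\\
ra_5=s-b-1,\quad b_4=-rb_3,\quad c_3=-rc_2.
\end{gathered}
\end{equation}
Substitution gives
\[E(X)=-\tfrac12(r^2+\eta)(2b^2+6b-bs+3s^2-3s).\]
In the basis $K,X',L$ of $\n$, the map $D=\ad T$ is triangular, with diagonal entries $b,s,3-s$. There are two cases.

\emph{Case $a_5=0$.} Then $s=b+1$, the vector $K$ is central in $\n$, and
\begin{equation}\label{eqn:case1}
E(X)=-2b(b+2)(r^2+\eta).
\end{equation}
If $\n=\lie h_3$, then $b=s+(3-s)=3$, so $\eta=-1$ and $\g=\lie d_{4,4/3}$. Otherwise $\g=\R^3\rtimes_D\R$, with eigenvalues $b,b+1,2-b$.

If $b=0$, we have $S_{KL}=S_{TT}=\eta S_{XX}=-r$, $S_{XT}=S_{XL}=0$ and $E(L)=-5S_{TL}$, so the structure is umbilical. Thus $b\ne0$. For $\eta=1$ this leaves only $b=-2$, which is $\lie r_{4,-1/2,-1/4}$.

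\emph{Case $a_5\ne0$.} Then $\n=\lie h_3$, and $[K,L]=a_5(X'+eK)$ spans its centre for some $e\in\R$. Hence $b=2s-3$, $ra_5=2-s$, and
\begin{equation}\label{eqn:case2}
E(X)=-\tfrac32s(3s-4)(r^2+\eta).
\end{equation}
The value $s=2$ is impossible, as it gives $r=0$ and $E(X)\ne0$. So $\g=\lie d_4$ if $s=0$, and otherwise $\g=\lie d_{4,\mu}$ with $2-\frac3s\in\{\mu,1-\mu\}$ and $\mu\ne\frac12$. For $\eta=1$ we get $s=0$ or $s=\frac43$, that is, $\lie d_4$ or $\lie d_{4,5/4}$.

We still have to exclude $\mu=2$, which means $s=1$. In that case $\eta=-1$ and $a_5=r=\pm1$. Since $X'+eK$ is central in $\n$ and fixed by $D$, we have
\[a_6=re,\qquad b_2=2e,\qquad c_2=r(b_3-e).\]
This gives $S_{KL}=S_{TT}=\eta S_{XX}=-r$, $S_{TL}=\frac12e$ and $E(L)=\frac32e$. So $e=0$, and the structure is umbilical.

We now construct the structures. Brackets that are not written are zero.
\begin{enumerate}
\item On $\R^3\rtimes_D\R T$, where $D$ has eigenvalues $b,b+1,2-b$ and $b\neq0$, let $K,X'$ be eigenvectors for $b$ and $b+1$. Complete them to a basis of $\R^3$ with $L$, and set $X=X'+T$. Then \eqref{eqn:relations} and \eqref{eqn:case1} hold with $r=1$, and
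\[E(L)=-(b+\tfrac52)(1+\eta)b_3.\]
For $\eta=-1$ we have $E=0$. For $\eta=1$, take $b=-2$ and let $L$ be an eigenvector.
\item For $s\ne1,2$, take $[K,L]=(2-s)X'$, $\ad T=\diag(2s-3,s,3-s)$ on $K,X',L$, and $X=X'+T$. Then $E(X)$ is given by \eqref{eqn:case2} with $r=1$. This yields $\lie d_4$ and $\lie d_{4,5/4}$ for $\eta=1$. For $\eta=-1$ it yields $\lie d_4$ and all $\lie d_{4,\mu}$ with $\mu\ne\frac12,2$.
\item On $\Sl(2,\R)\times\R$, take $[T,K]=-3K$, $[T,L]=3L$ and $[K,L]=-2T$. Then $E(X)=0$.
\item On $\lie d_{4,4/5}$, take $[K,X]=L$ and $\ad T=\diag(\frac13,\frac43,\frac53)$ on $K,X,L$.
\item On $\affR$ and $\affC$, take $[T,X']=\frac32X'$, $[T,L]=\frac32L$, $[K,X']=L$, $[K,L]=\pm X'$, and $X=X'\pm\frac12T$.
\end{enumerate}
All these brackets have the form \eqref{eqn:brackets}. In items 2 to 5, the constants $a_2$, $a_3$, $a_6$, $b_2$, $b_3$, $b_4$, $c_2$, $c_3$ vanish, so $E(L)=0$. In items 4 and 5 we have $a_1=1$, so $E(X)=0$ for a unique value of $S_{LL}$. In every item $s\ne1$, so $S_{XT}\ne0$ and the structure is not umbilical.
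\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The umbilical rows follow from Lemma~\ref{lemma:umbilical} and Theorem~\ref{thm:killing}. Consider non-umbilical structures.

If $\epsilon\lambda^2<0$, then $k\in\R^*$. Real index one is impossible, and real index zero forces the structure to be umbilical. So the list is given by Proposition~\ref{prop:twononzero}.

If $\epsilon\lambda^2>0$, then $\kappa\in\R^*$ and real index two is impossible. The list is the union of those in Propositions~\ref{prop:zerotransverse}, \ref{prop:zerotangent} and~\ref{prop:onetransverse}.

If $\lambda=0$, then $\g$ is not abelian. In signatures $(4,0)$, $(3,1)$ and $(0,4)$, only Proposition~\ref{prop:zerotangent} contributes. In signatures $(2,2)$ and $(1,3)$, that proposition provides the two non-solvable Lie algebras, and Proposition~\ref{prop:twozero} provides the solvable ones other than $\affR$ and $\affC$. These last two are excluded in each real index by Propositions~\ref{prop:zerotransverse}, \ref{prop:zerotangent}, \ref{prop:onetransverse}, \ref{prop:onetangent} and~\ref{prop:twozero}.
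\end{proof}

\section{Harmful structures in dimension $3$}\label{sec:three}
In this section we apply the same equations with $n=3$. We write $\lie r_{3,\mu}$ for $\R^2\rtimes_D\R$ with $D=\diag(1,\mu)$, and $\lie r'_{3,1}$ when $D$ has eigenvalues $1\pm i$.

\begin{theorem}\label{thm:three}
The three-dimensional Lie algebras that admit a harmful structure are:
\begin{enumerate}
\item $\R^3$ and $\su(2)$, in signature $(3,0)$ or $(0,3)$;
\item $\R^3$, $\lie h_3$, $\lie r_{3,0}$, $\lie r_{3,1/2}$ and $\Sl(2,\R)$, in signature $(2,1)$;
\item those of item~2 together with $\lie r'_{3,1}$, in signature $(1,2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\epsilon$ so that $\kappa$ is real. If $\lambda=0$ and $\tilde g$ is not neutral, choose it so that $h$ has signature $(5,0)$ or $(1,4)$. If $\lambda=0$ and $\tilde g$ is neutral, the half-spin representations are real. We may then replace $\Psi$ by $\Psi_++i\Psi_-$, where $\Psi_\pm$ are real, nonzero and annihilated by $\tn$. This spinor has real index one: $\Psi_\pm$ are annihilated by a common real null vector, and $\Psi$ is not a multiple of a real spinor. By \eqref{eqn:pure}, real index two requires $k$ to be real, so it is now excluded in all cases.

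Recall that $\tn\nu'=0$. Moreover $\nu'\notin\Pi^\perp$, because $\Psi$ is not chiral.

Suppose that the real index is zero, and write $\nu'=cu+v$ with $0\ne v\in W$. If $\kappa=0$, then each $\tn_X\in\su(2)$ annihilates $v$, so $\g$ is abelian. If $\kappa\neq0$, then $\omega(\g,v)=0$, so $Jv$ is a multiple of $\nu$ and $v$ is not null. Choose the $z^a$ with $z^2(v)=0$ and $z^1(v)>0$, and put $s=c/z^1(v)$. On $\g$ we have
\[z^1=-\sigma_1s\theta,\qquad h=(1+\sigma_1s^2)\theta^2+\sigma_2|z^2|^2.\]
Evaluating \eqref{eqn:pure} on $\nu'$ gives $\Gamma^a_1=-ksz^a$, and the trace condition then determines $\Gamma^2_2$. We obtain
\[d\theta=i\kappa\sigma_2\,z^2\wedge\bar z^2,\qquad dz^2=2i\kappa(1+\sigma_1s^2)\,\theta\wedge z^2.\]
So $\g$ is $\su(2)$ if the metric is definite, and $\Sl(2,\R)$ otherwise.

Suppose that the real index is one and $\alpha(\nu')\ne0$. Choose the frame so that $t(\nu')=z(\nu')=0$. Evaluating \eqref{eqn:one} on $\nu'$ gives $\kappa t|_\g=0$ and $\pi_0=\pi_1=\pi_2=0$, so $\g$ is abelian.

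Suppose finally that $\alpha(\nu')=0$. Then $\alpha|_\g\ne0$, and \eqref{eqn:one} gives $\kappa t(\nu')=0$. We may assume that $\nu'$ is dual to $y$. For $\kappa=0$, this uses $h(\nu',\nu')=\sigma$ and the invariance of \eqref{eqn:one} under isometries of $\Span{t,x,y}$. Now $\tn\nu'=0$ amounts to $\pi_2=0$, and the computations of Section~\ref{sec:one} apply with one real component of $z$ deleted.
\begin{itemize}
\item If $K\notin\g$ and $\kappa=0$, the solutions are $\R^2\rtimes_D\R$ with $D$ symmetric for $-t^2+\sigma x^2$ and $\Tr D^2=0$. The non-abelian ones are $\lie h_3$ and $\lie r'_{3,1}$, with $\sigma=1$ and signature $(1,2)$.
\item If $K\notin\g$ and $\kappa=1$, we obtain the equations of Proposition~\ref{prop:onetransverse} with $z=x$, and \eqref{eqn:Eone} holds with $n=3$. This gives $\lie r_{3,1/2}$ with $g=-\alpha^2+t^2-\sigma x^2$, in both indefinite signatures.
\item If $K\in\g$, the metric is indefinite and \eqref{eqn:tangent} becomes
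\[d\alpha=2m\,\alpha\wedge w,\quad dw=\alpha\wedge(a_1w+a_3\beta),\quad d\beta=\tau(a_3\beta+a_4\alpha)\wedge w,\]
where $d^2w=0$ gives $a_3(2m+\tau a_3)=0$. If $a_3=0$, then $\dim[\g,\g]\le1$, so $\g$ is $\R^3$, $\lie h_3$ or $\lie r_{3,0}$. Otherwise $d$ is injective on $\g^*$ and $\ker\alpha$ is a subalgebra, so $\g=\Sl(2,\R)$.
\end{itemize}

It remains to realize $\R^3$, $\lie h_3$, $\lie r_{3,0}$, $\su(2)$ and $\Sl(2,\R)$. A Killing spinor $\psi$ with constant $\lambda$ defines the harmful structure $(\psi,\psi,0,\lambda)$, and it is also Killing for $-g$. The last family with $\kappa=a_3=0$ and $A=0$ gives parallel spinors on $\lie h_3$ and $\lie r_{3,0}$. On $\R^3$ every spinor is parallel. On a simple Lie algebra with its Killing form, $\nabla_X=\frac12\ad X$ acts on spinors as a fixed multiple of $X$, so every spinor is Killing.
\end{proof}

\begin{remark}
The Lie algebra $\lie h_3$ is missing from the list in \cite[Section~4]{CRS}, although it is unimodular and one can take $A=0$. Explicitly, let $d\alpha=dw=0$, $d\beta=\alpha\wedge w$ and $g=2\alpha\beta+w^2$. Each $\nabla_X$ is a multiple of $\alpha^\sharp\wedge w^\sharp$, so a spinor annihilated by $\alpha^\sharp$ is parallel.
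\end{remark}

\end{document}
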